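\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\J}{\mathbf J}
\newcommand{\G}{\mathbf G}
\newcommand{\F}{\mathbf F}
\newcommand{\jj}{\mathbf j}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\vv}{\mathbf v}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{An elementary proof of nonlinear stability\\
for a Vlasov equation with Hall effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles, Despr\'es, Perthame and Sentis proved the nonlinear stability of a
plasma model in which a Vlasov equation for the ions is coupled with a
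nonlinear Poisson equation and with a resistive induction equation containing
the Hall term. Their argument rests on the limiting $L^p$ averaging lemma of
Perthame and Souganidis and on $L^p$ elliptic regularity. We give a short proof
that needs neither. Because the ion distribution is bounded, an $L^1$ bound on
the force is enough, and the compactness of velocity averages follows from
Plancherel's formula and a finite covering of the unit sphere.
\end{abstract}

\noindent\textbf{Key words:} Vlasov equation; Hall effect; weak stability;
velocity averaging.\\[1mm]
\noindent\textbf{Mathematics Subject Classification:} 35Q83, 35B35, 82D10

\section{Introduction}

On the time scale of the ions, a hot plasma may be described by a kinetic
equation for the ions alone. The electrons are then a massless isothermal
fluid, and the displacement current is neglected. In the model of this type
introduced by Charles, Despr\'es, Perthame and Sentis \cite{CDPS}, one looks
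for an ion distribution $f(t,x,\vv)$, a magnetic field $\B(t,x)$ and an
electron density $n_e=e^{\phi(t,x)}$ such that
\begin{equation}\label{model}
\left\{\begin{array}{ll}
-\lambda^2\Delta\phi+e^\phi=n_I, &\quad(a)\\[1mm]
\partial_t\B+\nabla\wedge(\G+\eta\J)=0, &\quad(b)\\[1mm]
\partial_tf+\vv\cdot\nabla f+\nabla_\vv\cdot(\F f)=0, &\quad(c)\\[1mm]
\nabla\cdot\B=0. &\quad(d)
\end{array}\right.
\end{equation}
Here $\lambda>0$ is the Debye length and $\eta(x)$ is the resistivity. With
the notation $\av{g}=\int_{\R^3}g\,d\vv$ and a constant electron temperature
$T_e>0$, the other quantities are
\[
n_I=\av f,\qquad \jj=n_I\mathbf u_I=\av{\vv f},\qquad \J=\nabla\wedge\B,
\]
\[
\G=\frac{(\J-\jj)\wedge\B}{n_e},\qquad \F=-T_e\nabla\phi+\G+\vv\wedge\B .
\]

The main theorem of \cite{CDPS} says that limits of solutions are weak
solutions. The difficulty lies in the product $\G f$, where the energy gives
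only weak convergence of both $\J$ and $f$. As for the Vlasov--Maxwell system
\cite{DL}, one needs the compactness of velocity averages \cite{GLPS}. However,
the energy does not bound $\G$ in $L^2$, so the averaging lemma of \cite{DL}
does not apply.

\paragraph{Boundary conditions and data}
The position $x$ lies in a bounded connected open set $\Omega\subset\R^3$ of
class $\mathcal C^{1,1}$, with outer normal $\nu$. On $\partial\Omega$ we impose
\begin{equation}\label{BC}
\nu\cdot\nabla\phi=0,\qquad \nu\wedge\B=0,\qquad
f\big(t,x,\vv-2(\vv\cdot\nu)\nu\big)=f(t,x,\vv).
\end{equation}
We assume that $\eta\in L^\infty(\Omega)$ and $\eta\ge\eta_{\min}>0$. The
initial data satisfy $\nabla\cdot\B^{in,\ep}=0$ and, for a constant $A$
independent of $\ep$,
\begin{equation}\label{data}
0\le f^{in,\ep}\le A,\qquad
\frac1A\le\int_\Omega\av{f^{in,\ep}}\,dx\le A,\qquad
\int_\Omega\Big(\av{|\vv|^2f^{in,\ep}}+|\B^{in,\ep}|^2\Big)dx\le A .
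\end{equation}
As in \cite{CDPS}, we start from strong solutions, that is, solutions with
enough regularity and decay in $\vv$ for the computations of
Section~\ref{sec:prel}. Weak solutions are defined in Section~\ref{sec:weak}.

\begin{theo}[Nonlinear stability, {\cite[Theorem 1]{CDPS}}]\label{main}
Let $(f^\ep,\B^\ep,n_e^\ep)$ be strong solutions of \eqref{model}, \eqref{BC}
with data as above. A subsequence converges to a weak solution $(f,\B,n_e)$
with finite energy, whose initial data are the weak limits of $f^{in,\ep}$ and
$\B^{in,\ep}$. More precisely, for every $T>0$, with $Q=(0,T)\times\Omega$:
\begin{itemize}
\item[(i)] $\B^\ep\to\B$ strongly in $L^2(0,T;L^q(\Omega))$ for $1\le q<6$ and
in $L^p(0,T;L^2(\Omega))$ for $1\le p<\infty$, and weakly-$*$ in
$L^\infty(0,T;L^2(\Omega))$;
\item[(ii)] $f\in L^\infty(0,T;L^1\cap L^\infty(\Omega\times\R^3))$, and
$f^\ep\rightharpoonup f$ against all test functions in $L^1(Q\times\R^3)$ or in
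$L^1(0,T;L^\infty(\Omega\times\R^3))$;
\item[(iii)] $\J^\ep\rightharpoonup\J$ weakly in $L^2(Q)$;
\item[(iv)] $0<K_-\le n_e^\ep,n_e\le K_+$ for constants $K_\pm$ independent of
$\ep$ and $T$, and $n_e^\ep\to n_e$ strongly in $L^q(Q)$ for $1\le q<\infty$;
\item[(v)] $n_I^\ep\mathbf u_I^\ep\to n_I\mathbf u_I$ strongly in $L^q(Q)$ for
$1\le q<5/4$, and $n_I^\ep\to n_I$ strongly in $L^q(Q)$ for $1\le q<5/3$.
\end{itemize}
\end{theo}

\begin{rem}
Two points that are implicit in the statement of \cite{CDPS} have been made
explicit.

The first is the lower bound on the mass, which corresponds to the positive
mass prescribed in \cite[Appendix B]{CDPS}. It cannot be dropped: if $M(\vv)$
is a centered Maxwellian of integral one, then $f^\ep=\ep M$, $\B^\ep=0$,
$n_e^\ep=\ep$ are solutions and no $K_->0$ exists.

The second is the role of $L^\infty(0,T;L^2(\Omega))$, which is the space
containing the limit $\B$. Convergence in its norm is neither proved in
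\cite{CDPS} nor asserted here. It would force the initial fields to converge
strongly in $L^2$, whereas they are only assumed bounded. The strong
convergence proved in \cite[Section 3.2]{CDPS} is in $L^p(0,T;L^q(\Omega))$ for
$p<2$, $q<6$ and for $p<\infty$, $q<2$. Both cases are contained in (i).
\end{rem}

The original proof estimates the terms of the electric field in mixed norms in
order to place the force in $L^{30/29}$. It then uses a Bessel potential to
write $\F f$ as a full derivative of a compact family, and applies the limiting
averaging lemma of Perthame and Souganidis \cite{PS}. One could quote
\cite{DLM} instead, but this also relies on $L^p$ multipliers and
interpolation. The present proof is simpler in three ways.
\begin{itemize}
\item No averaging theorem is quoted. The required compactness is proved in
Appendix~\ref{ap:kal} from Plancherel's formula, and it asks only for an $L^1$
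bound on the force.
\item The bounds on $n_e$ come from one truncation argument, without
$W^{2,p}$ regularity.
\item A single duality, between $\J-\jj$ in $L^2_tL^{5/4}_x$ and $\B$ in
$L^2_tL^5_x$, bounds $\G$ and identifies its limit in both evolution equations.
\end{itemize}
Besides basic functional analysis and the theorems of Sobolev, Poincar\'e and
Rellich, we quote only the two classical linear results of
Appendix~\ref{ap:magnetic}. Both are also used in \cite{CDPS}.

The energy balance, the moment bounds and the compactness argument for $\B$
follow \cite{CDPS}. The truncation method is that of Stampacchia \cite{St} and
of Ladyzhenskaya and Ural'tseva \cite{LU}. The statement of our averaging lemma
is not new, and the closest argument is G\'erard's proof by microlocal defect
measures \cite[Theorem 2.5]{Ge} (see also \cite{Pa,LM}), combined with Murat's
lemma \cite{Mu}. We replace Murat's lemma by a heat kernel inequality and the
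defect measure by a finite covering of the sphere. The duality between the
integrability of a solution and that of its source is also the basis of the
commutator method of \cite{JLT,AL}, which gives fractional regularity of the
averages.

Section~\ref{sec:prel} contains the energy balance and the weak formulation.
The theorem is proved in Section~\ref{sec:stab}, using four short appendices.

\section{Preliminaries}\label{sec:prel}

\subsection{The energy balance}

The total energy is the sum of nonnegative terms
\[
\mathcal E=\frac12\int_\Omega\Big(\av{|\vv|^2f}+|\B|^2\Big)dx
+T_e\int_\Omega\Big(\frac{\lambda^2}2|\nabla\phi|^2+\phi e^\phi-e^\phi+1\Big)dx .
\]

\begin{prop}[Conservation and dissipation]\label{prop:energy}
A strong solution preserves the mass $\int_\Omega n_I\,dx$ and the bounds
$0\le f\le A$, and it satisfies
\[
\frac{d\mathcal E}{dt}=-\int_\Omega\eta|\J|^2dx .
\]
\end{prop}

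\begin{proof}
By specular reflection, $\av{(\vv\cdot\nu)g}=0$ on $\partial\Omega$ whenever
$g$ is a function of $f$ and $|\vv|$. Since $\nabla_\vv\cdot\F=0$, the
function $\beta(f)$ also solves (\ref{model}c), so that
$\int_\Omega\av{\beta(f)}dx$ is constant. The choices $\beta(s)=s$, $(-s)_+$
and $(s-A)_+$ give the first assertions.

Multiply (\ref{model}c) by $|\vv|^2/2$ and (\ref{model}b) by $\B$, and
integrate. The boundary terms vanish by \eqref{BC}, and we obtain
\[
\frac d{dt}\,\frac12\int_\Omega\Big(\av{|\vv|^2f}+|\B|^2\Big)
=\int_\Omega\Big((\jj-\J)\cdot\G-T_e\,\jj\cdot\nabla\phi-\eta|\J|^2\Big).
\]
The definition of $\G$ gives $(\jj-\J)\cdot\G=0$. Moreover
$\partial_tn_I+\nabla\cdot\jj=0$, with $\jj\cdot\nu=0$ on $\partial\Omega$.
Hence, by (\ref{model}a),
\[
\int_\Omega\jj\cdot\nabla\phi=\int_\Omega\phi\,\partial_tn_I
=\frac d{dt}\int_\Omega\Big(\frac{\lambda^2}2|\nabla\phi|^2
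+\phi e^\phi-e^\phi\Big).\qedhere
\]
\end{proof}

\subsection{Weak solutions}\label{sec:weak}

Let $X$ be the closed subspace of $H^1(\Omega)^3$ defined by
$\nabla\cdot\bb=0$ in $\Omega$ and $\nu\wedge\bb=0$ on $\partial\Omega$. In a
\emph{weak solution with finite energy}, $f\ge0$ and $\phi$ are bounded,
$\B\in L^2(0,T;X)$ for all $T$, the mass and the energy belong to
$L^\infty(0,\infty)$, and
\begin{gather}
\int_\Omega\big(\lambda^2\nabla\phi\cdot\nabla w+e^\phi w\big)
=\int_\Omega n_Iw\qquad\text{for all }w\in H^1(\Omega),\label{wa}\\
\int_0^\infty\!\!\int_\Omega\big(\B\cdot\partial_t\Psi
-(\G+\eta\J)\cdot\nabla\wedge\Psi\big)
+\int_\Omega\B^{in}\cdot\Psi(0)=0,\label{wb}\\
\int_0^\infty\!\!\int_\Omega\big\langle f\,(\partial_t\Phi+\vv\cdot\nabla\Phi
+\F\cdot\nabla_\vv\Phi)\big\rangle
+\int_\Omega\av{f^{in}\Phi(0)}=0.\label{wc}
\end{gather}
Identity \eqref{wa} is required for almost every $t$. The test functions
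$\Psi$ and $\Phi$ are Lipschitz, have compact support in
$[0,\infty)\times\overline\Omega$ and
$[0,\infty)\times\overline\Omega\times\R^3$, and satisfy the same boundary
conditions as $\B$ and $f$ respectively. Strong solutions satisfy
\eqref{wa}--\eqref{wc}, by integration by parts.

\section{Proof of the stability theorem}\label{sec:stab}

In this section $C$ is independent of $\ep$ and of time, while $C_T$ may depend
on $T$. We write $L^p_tL^q_x$ for $L^p(0,T;L^q(\Omega))$.

\subsection{A priori bounds}

\begin{prop}[Uniform estimates]\label{prop:bounds}
We have $0\le f^\ep\le A$, $1/A\le\int_\Omega n_I^\ep\le A$ and, at all times,
\begin{equation}\label{b1}
\int_\Omega\av{|\vv|^2f^\ep}+\|\B^\ep\|_2+\|n_I^\ep\|_{5/3}+\|\jj^\ep\|_{5/4}
+\|\phi^\ep\|_\infty+\|\nabla\phi^\ep\|_2\le C .
\end{equation}
Furthermore,
\begin{equation}\label{b2}
\|\B^\ep\|_{L^2(0,T;H^1)}+\|\J^\ep-\jj^\ep\|_{L^2_tL^{5/4}_x}
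+\|\G^\ep\|_{L^1(Q)}\le C_T .
\end{equation}
\end{prop}

\begin{proof}
The bounds on $f^\ep$ and on the mass come from
Proposition~\ref{prop:energy}. Lemmas~\ref{lem:moments} and~\ref{lem:elliptic}
below, applied at $t=0$, show that $\mathcal E^\ep(0)\le C$. Therefore
\[
\mathcal E^\ep(t)+\eta_{\min}\int_0^t\|\J^\ep\|_2^2\,ds\le C,
\]
and the same two lemmas, applied at time $t$, give \eqref{b1}. The first two
terms of \eqref{b2} are then bounded, by Theorem~\ref{th:H1} and because
$L^2(\Omega)\subset L^{5/4}(\Omega)$. Finally, since
$H^1(\Omega)\subset L^5(\Omega)$,
\[
\|\G^\ep\|_{L^1(Q)}\le C\,\|\J^\ep-\jj^\ep\|_{L^2_tL^{5/4}_x}\,
\|\B^\ep\|_{L^2_tL^5_x}\le C_T.\qedhere
\]
\end{proof}

From now on we use only these bounds and \eqref{wa}--\eqref{wc}. The theorem
thus holds as well for weak solutions with data \eqref{data} that obey the
same bounds.

\subsection{Space-time compactness}

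Choose a subsequence along which $f^\ep$ and $f^{in,\ep}$ converge weakly-$*$
in $L^\infty$, $\B^\ep$ converges weakly-$*$ in
$L^\infty(0,\infty;L^2(\Omega))$, and $\B^{in,\ep}$ converges weakly in $L^2$.
Call the limits $f$, $f^{in}$, $\B$, $\B^{in}$, and define $n_I$, $\jj$, $\J$
from $f$ and $\B$. No further extraction is needed. Fix $T>0$.

\paragraph{The magnetic field.}
By \eqref{b2}, $\B^\ep\rightharpoonup\B$ in $L^2(0,T;X)$, which gives (iii).
The derivative $\partial_t\B^\ep=-\nabla\wedge(\G^\ep+\eta\J^\ep)$ is bounded
in $L^1(0,T;H^{-3}(\Omega))$, because $H^3_0\subset W^{1,\infty}$. As
$H^1(\Omega)\subset L^q(\Omega)$ is compact for $q<6$, Theorem~\ref{th:AL}
shows that $\B^\ep\to\B$ in $L^2_tL^q_x$. Interpolating the case $q=2$ with the
bound in $L^\infty_tL^2_x$ completes (i).

\paragraph{The ions.}
The limit satisfies $0\le f\le A$ and $\int_\Omega\av{(1+|\vv|^2)f}\le C$ for
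almost every $t$. To see the latter, test the weak-$*$ convergence against
$\chi(t)(1+|\vv|^2)\mathbf 1_{|\vv|\le R}$ with $\chi\ge0$, and let
$R\to\infty$. Hence, for $R\ge1$ and almost every $t$,
\begin{equation}\label{tail}
\int_\Omega\int_{|\vv|>R}(1+|\vv|)(f^\ep+f)\,d\vv\,dx\le\frac CR .
\end{equation}
Together with the weak-$*$ convergence, this gives (ii).

For $\theta\in\mathcal C_c^\infty(\R^3)$, identity \eqref{wc} yields
\[
\partial_t\av{\theta f^\ep}+\nabla\cdot\av{\vv\theta f^\ep}
=\av{f^\ep\,\F^\ep\cdot\nabla_\vv\theta}\qquad\text{in }\mathcal D'(Q).
\]
The right-hand side is at most $C_\theta(|\nabla\phi^\ep|+|\G^\ep|+|\B^\ep|)$
in absolute value, so it is bounded in $L^1(Q)$. By Lemma~\ref{lem:averaging},
\begin{equation}\label{avcv}
\av{\Theta f^\ep}\to\av{\Theta f}\quad\text{in }L^1(Q),
\qquad\text{for every }\Theta\in L^1(Q\times\R^3).
\end{equation}
Taking $\Theta=(1,\vv)\mathbf 1_{|\vv|\le R}$ and using \eqref{tail}, we find
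that $n_I^\ep\to n_I$ and $\jj^\ep\to\jj$ in $L^1(Q)$. Interpolation with
\eqref{b1} gives (v).

\paragraph{The electrons.}
Integrating the stability estimate of Lemma~\ref{lem:elliptic} in time, we get
\[
\|\phi^\ep-\phi^{\ep'}\|_{L^2(0,T;H^1)}^2
\le C\,\|n_I^\ep-n_I^{\ep'}\|_{L^1(Q)} .
\]
So $\phi^\ep$ converges in $L^2(0,T;H^1(\Omega))$, for every $T$, to a function
$\phi$. Set $n_e=e^\phi$. Since $|\phi^\ep|\le C$, assertion (iv) follows with
$K_\pm=e^{\pm C}$.

\subsection{Passing to the limit}

The limit inherits \eqref{b1} for almost every $t$, so its mass and energy are
bounded. Identity \eqref{wa} passes to the limit because $\nabla\phi^\ep$ and
$e^{\phi^\ep}$ converge in $L^2(Q)$ and $n_I^\ep$ converges in $L^{3/2}(Q)$.

Define $\G$ from the limit functions. We claim that
\begin{equation}\label{product}
\int_Q\G^\ep\cdot\bb^\ep\to\int_Q\G\cdot\bb\qquad
\text{if $\bb^\ep$ is bounded in $L^\infty(Q)$ and $\bb^\ep\to\bb$ in $L^1(Q)$.}
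\end{equation}
Indeed, $\G^\ep\cdot\bb^\ep=(\J^\ep-\jj^\ep)\cdot(\B^\ep\wedge\cc^\ep)$, where
$\cc^\ep=\bb^\ep/n_e^\ep$ is uniformly bounded and converges in measure to
$\cc=\bb/n_e$. By (i) and dominated convergence,
\[
\B^\ep\wedge\cc^\ep-\B\wedge\cc
=(\B^\ep-\B)\wedge\cc^\ep+\B\wedge(\cc^\ep-\cc)\to0
\quad\text{in }L^2_tL^5_x .
\]
By \eqref{b2}, (iii) and (v), $\J^\ep-\jj^\ep\rightharpoonup\J-\jj$ in the dual
space $L^2_tL^{5/4}_x$. This proves \eqref{product}.

Given test functions $\Psi$ and $\Phi$, choose $T$ so that they vanish for
$t\ge T$. The terms containing $\G^\ep$ in \eqref{wb} and \eqref{wc} converge
by \eqref{product}, with
\[
\bb^\ep=\nabla\wedge\Psi\qquad\text{and}\qquad
\bb^\ep=\av{f^\ep\nabla_\vv\Phi}
\]
respectively. The second choice is allowed by \eqref{avcv} and the bound on
$f^\ep$. The rest of the force term pairs $f^\ep$, which converges weakly-$*$,
with $(-T_e\nabla\phi^\ep+\vv\wedge\B^\ep)\cdot\nabla_\vv\Phi$, which converges
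strongly in $L^1(Q\times\R^3)$. All the other terms are linear. Thus the limit
satisfies \eqref{wb} and \eqref{wc}, and Theorem~\ref{main} is proved. \qed

\appendix

\section{Control of the moments}\label{ap:moments}

\begin{lemme}\label{lem:moments}
If $0\le f\le A$ on $\Omega\times\R^3$, then
$\|n_I\|_{5/3}^{5/3}+\|\jj\|_{5/4}^{5/4}\le C(A)\int_\Omega\av{|\vv|^2f}$.
\end{lemme}

\begin{proof}
Let $h=\av{|\vv|^2f}$ and $k\in\{0,1\}$. Splitting the integral at $|\vv|=R$
gives $\av{|\vv|^kf}\le CAR^{3+k}+R^{k-2}h$. With $R=h^{1/5}$ we get
$\av{|\vv|^kf}^{5/(3+k)}\le C(A)h$, which is also true where $h=0$. Integrate
over $\Omega$.
\end{proof}

\section{Uniform bounds on $n_e$}\label{ap:elliptic}

\begin{lemme}\label{lem:elliptic}
Let $n\ge0$ satisfy $\|n\|_{5/3}\le\Lambda$ and $\int_\Omega n\ge1/\Lambda$.
Let $\phi\in H^1\cap L^\infty(\Omega)$ solve \eqref{wa} with $n$ in place of
$n_I$. Then
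\[
\|\phi\|_\infty+\|\nabla\phi\|_2\le C,
\]
and two such pairs satisfy $\|\phi_1-\phi_2\|_{H^1}^2\le C\|n_1-n_2\|_1$. The
constant $C$ depends only on $\Lambda$, $\lambda$ and $\Omega$.
\end{lemme}

\begin{proof}
Taking $w=1$ in \eqref{wa} shows that $e^\phi$ and $n$ have the same mean value
$\bar n$. Let $m$ be a median of $\phi$, so that $\{\phi>m\}$ and $\{\phi<m\}$
both have measure at most $|\Omega|/2$. Then $e^m\le2\bar n$. Fix a sign and
put, for $k\ge0$,
\[
u=\pm(\phi-m),\qquad w=(u-k)_+,\qquad a(k)=|\{u>k\}|,\qquad
y(k)=\int_\Omega w=\int_k^\infty a(s)\,ds .
\]
Since $w$ vanishes on at least half of $\Omega$, the Sobolev--Poincar\'e
inequality gives $\|w\|_6\le C\|\nabla w\|_2$. For either sign we have
$\pm(n-e^\phi)\le n+2\bar n$ on $\{u>0\}$. Testing \eqref{wa} with $\pm w$ and
using H\"older's inequality with $\frac35+\frac16+\frac7{30}=1$, we obtain
\[
\|w\|_6^2\le C\|\nabla w\|_2^2\le C\int_\Omega(n+2\bar n)\,w
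\le C\|w\|_6\,a^{7/30}.
\]
Hence $y\le\|w\|_6\,a^{5/6}\le Ca^{16/15}$, and in particular $y(0)\le C$. As
$y$ is Lipschitz and $y'=-a$, it follows that $(y^{1/16})'\le-1/C$ almost
everywhere on $\{y>0\}$. So $y(k_0)=0$ for some $k_0\le C$. Using both signs,
we find $|\phi-m|\le C$. Since $e^\phi$ has mean value $\bar n$, this implies
$|m-\ln\bar n|\le C$, and therefore $\|\phi\|_\infty\le C$. The choice $w=\phi$
in \eqref{wa} then bounds $\|\nabla\phi\|_2$.

For two pairs, subtract the equations and test with $\phi_1-\phi_2$. The
$L^\infty$ bound gives
\[
\lambda^2\|\nabla(\phi_1-\phi_2)\|_2^2+e^{-C}\|\phi_1-\phi_2\|_2^2
\le\int_\Omega(n_1-n_2)(\phi_1-\phi_2)\le2C\|n_1-n_2\|_1 .\qedhere
\]
\end{proof}

\section{Compactness of the magnetic field}\label{ap:magnetic}

The two quoted results are the Gaffney--Friedrichs inequality and the
Aubin--Lions--Simon lemma.

\begin{theo}[{\cite[Theorem 2.12]{ABDG}}]\label{th:H1}
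Let $\Omega\subset\R^3$ be a bounded domain of class $\mathcal C^{1,1}$.
Suppose that $\bb$ and $\nabla\wedge\bb$ belong to $L^2(\Omega)^3$, that
$\nabla\cdot\bb=0$, and that $\nu\wedge\bb=0$ on $\partial\Omega$. Then
$\bb\in H^1(\Omega)^3$ and
$\|\bb\|_{H^1}\le C(\Omega)\big(\|\bb\|_2+\|\nabla\wedge\bb\|_2\big)$.
\end{theo}

\begin{theo}[{\cite[Corollary 4]{Si}}]\label{th:AL}
Let $Y_0\subset Y\subset Y_1$ be continuous embeddings of Banach spaces, the
first one compact. A family that is bounded in $L^2(0,T;Y_0)$, with time
derivatives bounded in $L^1(0,T;Y_1)$, is relatively compact in $L^2(0,T;Y)$.
\end{theo}

\section{Kinetic averaging lemma}\label{ap:kal}

Write $z=(t,x)\in\R^4$ and $V=(1,\vv)$, so that
$\Div_z\av{Vg}=\partial_t\av g+\nabla\cdot\av{\vv g}$. A hat denotes the
unitary Fourier transform in $z$.

\begin{lemme}\label{lem:averaging}
Let $Q\subset\R^4$ be open, and let $f^\ep$ be a bounded sequence in
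$L^\infty(Q\times\R^3)$ that converges weakly-$*$ to $f$. Assume that
$\Div_z\av{V\theta f^\ep}$ is bounded in $L^1(Q)$ for each
$\theta\in\mathcal C^\infty_c(\R^3)$. Then $\av{\Theta f^\ep}\to\av{\Theta f}$
in $L^1(Q)$ for every $\Theta\in L^1(Q\times\R^3)$.
\end{lemme}

\begin{proof}
\emph{Step 1. Reduction to high frequencies.}
We have $\|\av{\Theta(f^\ep-f)}\|_1\le C\|\Theta\|_1$. By linearity and
density, we may therefore assume that $\Theta=\chi(z)\psi(\vv)$, with
$\chi\in\mathcal C_c^\infty(Q)$ and $\psi\in\mathcal C_c^\infty(D)$ for an open
ball $D\subset\R^3$. Put $g^\ep=\chi f^\ep$, extended by zero, and
$\rho^\ep=\av{\psi g^\ep}$. By weak-$*$ convergence, $\hat\rho^\ep$ converges
pointwise and boundedly to the Fourier transform of $\av{\Theta f}$, hence in
$L^2_{loc}$. It is thus enough to prove that
\begin{equation}\label{goal}
\lim_{R\to\infty}\ \sup_\ep\int_{|\xi|\ge R}|\hat\rho^\ep|^2\,d\xi=0 .
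\end{equation}
Indeed $\rho^\ep$ then converges in $L^2$, and also in $L^1$ because its
support lies in that of $\chi$.

\smallskip
\emph{Step 2. An inequality for vector fields.}
If $U\in L^\infty(\R^4;\R^4)$ has compact support and $\Div U\in L^1$, then
\begin{equation}\label{long}
\int_{|\xi|\ge R}\Big|\frac\xi{|\xi|}\cdot\hat U\Big|^2d\xi
\le\frac CR\,\|\Div U\|_1\|U\|_\infty .
\end{equation}
To prove this, let $\Gamma_s$ be the heat kernel of $\R^4$, for which
$\|\nabla\Gamma_s\|_1=Cs^{-1/2}$. Plancherel's formula for
$\Gamma_{s/2}*\Div U$ gives
\[
\int e^{-s|\xi|^2}|\xi\cdot\hat U|^2d\xi
=\int\Div U\;\big(\Gamma_s*\Div U\big)\,dz
\le\|\Div U\|_1\,\|\nabla\Gamma_s\|_1\,\|U\|_\infty .
\]
Integrate over $0<s<R^{-2}$, and note that
$\int_0^{R^{-2}}e^{-s|\xi|^2}ds\ge\frac1{2|\xi|^2}$ for $|\xi|\ge R$. This is
\eqref{long}.

\smallskip
\emph{Step 3. A finite covering.}
Fix $\delta>0$. For $\omega$ in the unit sphere $S^3$, the affine function
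$\vv\mapsto\omega\cdot V$ is nonzero almost everywhere. Hence only $0$ is
orthogonal in $L^2(D)$ to all the functions $(\omega\cdot V)\theta$ with
$\theta\in\mathcal C_c^\infty(D)$. These functions are therefore dense, and
some $\theta$ satisfies
\begin{equation}\label{approx}
\|\psi-(\omega\cdot V)\theta\|_{L^2(D)}<\delta .
\end{equation}
For fixed $\theta$, this is an open condition on $\omega$. Since $S^3$ is
compact, there are $\theta_1,\dots,\theta_N$ such that every $\omega$ satisfies
\eqref{approx} with one of them.

The fields $U_k^\ep=\av{V\theta_kg^\ep}$ have compact support and are bounded
in $L^\infty$. Their divergences
$\chi\Div_z\av{V\theta_kf^\ep}+\nabla_z\chi\cdot\av{V\theta_kf^\ep}$ are
bounded in $L^1$. Using \eqref{approx} with $\omega=\xi/|\xi|$ and the
Cauchy--Schwarz inequality, we get for every $\xi\ne0$
\[
|\hat\rho^\ep(\xi)|=\Big|\int_D\psi(\vv)\,\hat g^\ep(\xi,\vv)\,d\vv\Big|
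\le\delta\,\|\hat g^\ep(\xi,\cdot)\|_{L^2(D)}
+\max_{1\le k\le N}\Big|\frac\xi{|\xi|}\cdot\hat U_k^\ep(\xi)\Big| .
\]
Square, bound the maximum by the sum, and apply \eqref{long} to each $U_k^\ep$:
\[
\int_{|\xi|\ge R}|\hat\rho^\ep|^2d\xi
\le2\delta^2\|g^\ep\|_{L^2(\R^4\times D)}^2+\frac{C_\delta}R
\le C\delta^2+\frac{C_\delta}R .
\]
Neither constant depends on $\ep$ or $R$, and $C$ does not depend on $\delta$.
Letting $R\to\infty$ and then $\delta\to0$ proves \eqref{goal}.
\end{proof}

\end{document}
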